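# A short proof of the asymmetric Kadison inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourin and Ricard proved that $|\Phi(A^p)\Phi(A^q)|\le\Phi(A^{p+q})$ for a sub-unital positive map $\Phi$, a positive element $A$, and $0\le p\le q$. Their proof rests on Furuta's inequality. We replace that theorem by a few lines showing that a certain norm $c$ satisfies $c^2\le c^\theta$ with $\theta\le1$. The argument uses no operator means, polar decomposition or iteration. The same device also gives a short proof of Furuta's inequality itself.

## 1. Introduction

Throughout, $\Phi:\mathcal A\to\mathcal M$ is a positive linear map between unital $C^*$-algebras with $\Phi(I)\le I$. We write $|Z|=(Z^*Z)^{1/2}$, and set $A^0=I$ for $A\ge0$. The following extension of Kadison's inequality is the main theorem of [2], together with the refinement noted there after its proof.

**Theorem (Bourin–Ricard).** *Let $A\in\mathcal A$ be positive and let $0\le p\le q$. Then*
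$$|\Phi(A^p)\Phi(A^q)|\le\Phi(A^{p+q}).$$
*More precisely, if $q>0$, then*
$$|\Phi(A^p)\Phi(A^q)|\le\Phi(A^q)^{1+p/q}\le\Phi(A^{p+q}).$$

We use two textbook facts, both of which are also used in [2]. Let $0\le s\le1$.

* **The Löwner–Heinz inequality** [9, 12]:
$$0\le S\le T\quad\Longrightarrow\quad S^s\le T^s. \tag{LH}$$
* **Choi's inequalities** [3]: for $B\ge0$,
$$\Phi(B^s)\le\Phi(B)^s,\qquad \Phi(B)^{1+s}\le\Phi(B^{1+s}). \tag{C}$$

For completeness, the appendix proves both in this form.

### Previous proofs

The proofs known to me that cover all $0\le p\le q$ combine (C) with Furuta's inequality [5]:
$$0\le S\le T,\quad m\ge1,\quad r\ge0\quad\Longrightarrow\quad (T^{r/2}S^mT^{r/2})^{\frac{1+r}{m+r}}\le T^{1+r}. \tag{F}$$
Bourin and Ricard apply it with $m=2$ and $r=2q/p$. The work lies in proving (F), for which there are two short routes.

1. Section 3 of [2] introduces weighted geometric means and establishes their monotonicity and a reiteration identity. It deduces the Ando–Hiai inequality [1], then two lemmas of Fujii and Kamei [4], and finally (F).
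2. Furuta's one-page proof [6] is the most elementary earlier proof that I know. It uses a polar decomposition, inversion and (LH) to treat $0\le r\le1$. It then enlarges the range of $r$ by repeatedly applying that case to new pairs of operators. The value $r=2q/p\ge2$ never lies in the initial range.

Kian, Moslehian and Nakamoto [11, Section 2] avoid (F) when $2p\le q$. In that range, (C) gives $\Phi(A^p)^2\le\Phi(A^{2p})\le\Phi(A^q)^{2p/q}$, and the theorem follows quickly. This argument does not reach $q/2<p<q$, and their refinement in that range relies on a strengthened form of (F). Other extensions of the theorem appear in [7, 14].

### What is new

The contribution is the proof of the Lemma in Section 2. Its statement is a known consequence of (F). We obtain it directly, by estimating one square and taking roots with (LH). This replaces the whole of either route above and treats all exponents at once. It yields the theorem at full strength: for arbitrary unital $C^*$-algebras, for sub-unital maps, and without invertibility assumptions.

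Section 3, which is not needed for the theorem, applies the same device to (F).

## 2. The proof

**Lemma.** *Let $X\ge0$, $\alpha\ge0$ and $0\le Y\le X^\alpha$ in a unital $C^*$-algebra. Then $|YX|\le X^{1+\alpha}$.*

*Proof.* We may assume that $X$ is invertible: replacing $X$ by $X+\varepsilon I$ preserves the hypothesis, and the conclusion passes to the norm limit as $\varepsilon\downarrow0$. Put
$$W=|YX|^{1/(1+\alpha)},\qquad c=\|WX^{-1}\|.$$
Since $WX^{-2}W\le c^2I$ and $W^{2+2\alpha}=XY^2X$, we have
$$\bigl(X^{-1}W^{2+\alpha}X^{-1}\bigr)^2=X^{-1}W^{1+\alpha}\,\bigl(WX^{-2}W\bigr)\,W^{1+\alpha}X^{-1}\le c^2Y^2 .$$
Taking square roots by (LH) gives $X^{-1}W^{2+\alpha}X^{-1}\le cY\le cX^\alpha$, so
$$W^{2+\alpha}\le c\,X^{2+\alpha}. \tag{1}$$
Raising (1) to the power $\theta=2/(2+\alpha)\le1$ gives $W^2\le c^\theta X^2$. Hence
$$c^2=\|X^{-1}W^2X^{-1}\|\le c^\theta,$$
which forces $c\le1$. Raising (1) to the power $(1+\alpha)/(2+\alpha)$ now gives $|YX|=W^{1+\alpha}\le X^{1+\alpha}$. ∎

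*Proof of the Theorem.* If $q=0$, the claim is $\Phi(I)^2\le\Phi(I)$, which holds because $0\le\Phi(I)\le I$. If $q>0$, put $\alpha=p/q$, $X=\Phi(A^q)$ and $Y=\Phi(A^p)$. By (C) with $B=A^q$ and $s=\alpha$, we have $Y\le X^\alpha$ and $X^{1+\alpha}\le\Phi(A^{p+q})$. By the Lemma,
$$|YX|\le X^{1+\alpha}\le\Phi(A^{p+q}).\qquad∎$$

**Why it works.** The obstacle in the Lemma is that the hypothesis $Y\le X^\alpha$ cannot be squared. We instead bound $Y^2$ from below by an explicit square, at the cost of a constant, and take a square root before using the hypothesis. The resulting inequality (1) then bounds its own constant.

**Sources of the ideas.** The deduction of the Theorem from the Lemma is that of Bourin and Ricard. The square-root estimate is the exponent-$1/2$ case of Hansen's inequality [8], written out directly. Bounding a best constant by a smaller power of itself is a familiar device in contraction arguments for the Thompson metric [13]; see [10] for such contraction arguments in the theory of operator means. I know of no earlier proof of the Lemma, or of (F), that combines these ideas.

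## 3. A by-product: Furuta's inequality without iteration

Using the first inequality of (C) in place of the square-root estimate proves (F) for all $m\ge1$ and $r\ge0$.

*Proof of (F).* The cases $r=0$ and $S=0$ are trivial, so we exclude them. As before, we may assume that $T$ is invertible. Put
$$W=(T^{r/2}S^mT^{r/2})^{1/(m+r)},\qquad D=W^{r/2}T^{-r/2},\qquad\lambda=\|D\|^2>0.$$
The map $\Psi(Z)=\lambda^{-1}D^*ZD$ is positive and sub-unital, and $\Psi(W^m)=\lambda^{-1}S^m$. By (C),
$$\lambda^{-1}T^{-r/2}W^{1+r}T^{-r/2}=\Psi(W)\le\Psi(W^m)^{1/m}=\lambda^{-1/m}S\le\lambda^{-1/m}T.$$
Thus
$$W^{1+r}\le\lambda^{1-1/m}\,T^{1+r}. \tag{2}$$
Applying (LH) to (2) with exponent $r/(1+r)$ gives
$$\lambda=\|T^{-r/2}W^rT^{-r/2}\|\le\lambda^{(1-\frac1m)\frac r{1+r}}.$$
The last exponent is less than $1$, so $\lambda\le1$. Now (2) gives (F). ∎

## Appendix: the two classical facts

Nothing in this appendix is new. The case $s=0$ of (LH) and (C) is immediate, and $s=1$ follows by continuity from $s<1$. So let $0<s<1$. For $t>0$, put $f_t(x)=x/(x+t)$. Then
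$$x^s=\frac{\sin\pi s}{\pi}\int_0^\infty f_t(x)\,t^{s-1}\,dt, \tag{3}$$
with uniform convergence for $x$ in bounded subsets of $[0,\infty)$.

*Proof of (LH).* Inversion reverses the order on positive invertible elements. Hence $f_t(S)=I-t(S+tI)^{-1}\le f_t(T)$. Integrate using (3). ∎

*Proof of (C).* Put $X=\Phi(B)$ and $K=t(X+tI)^{-1}$. For a scalar $x\ge0$ and a positive $P\in\mathcal M$, expanding both sides shows that
$$xKPK+t(I-K)P(I-K)-tf_t(x)P=(x+t)\Bigl(K-\tfrac{t}{x+t}I\Bigr)P\Bigl(K-\tfrac{t}{x+t}I\Bigr)\ge0. \tag{4}$$

Take a continuous partition of unity $e_1,\dots,e_n$ on the spectrum of $B$, with supports of diameter at most $\delta$. Choose $x_j$ in the support of $e_j$ and put $P_j=\Phi(e_j(B))$. Also put $x_0=0$ and $P_0=I-\Phi(I)$, so that $\sum_{j=0}^nP_j=I$.

Sum (4) over the pairs $(x_j,P_j)$ and let $\delta\to0$. Since $\Phi$ is bounded, we obtain
$$t\,\Phi(f_t(B))\le KXK+t(I-K)^2=t\,f_t(X).$$
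Thus $\Phi(f_t(B))\le f_t(X)$. Because $xf_t(x)=x-tf_t(x)$, it follows that $Xf_t(X)\le\Phi(Bf_t(B))$. Integrating these two inequalities using (3) gives (C). ∎
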